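# The Least Number of Labels That Resolves Two Implementation Impossibilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quasi-linear public decision problems with a status quo, no dominant-strategy mechanism is efficient, individually rational, and budget feasible. Nakamura (2026) restores these properties by letting a label select the mechanism. That paper gives one domain cover for budget feasibility and one for budget balancedness, and shows that neither can be coarsened. We compare these covers with all other covers by counting labels. Suppose there are $n$ individuals and $m$ alternatives besides the status quo, and that maximal surplus lies in $[1,H]$ with $H\ge2$. Budget feasibility requires $\Theta(n\log H)$ labels. Nakamura's interval cover is exactly optimal among covers whose labels are all valid at zero surplus, and among all covers when $m$ is large enough. It can be beaten by a factor approaching two when $m=1$. For budget balancedness, Nakamura's cover uses a continuum of labels. The least possible number is $\Theta(mn\log H)$, and it is asymptotic to $\frac12mn\ln H$ as $n$ grows. The lower bounds hold for arbitrary supports and arbitrary deterministic mechanisms.

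## 1 Introduction

When no mechanism meets a list of requirements at every preference profile, one can ask how much the designer must be told to meet them. Nakamura (2026) formulates this question through *domain covers*. The designer prepares several mechanisms, each with a label and a set of profiles on which it works, called its support. A valid label is then announced, and the corresponding mechanism is played.

For public decisions, Nakamura exhibits two covers defined by the maximal social surplus. The *interval cover* locates positive surplus within a factor
$$\beta=\frac n{n-1}$$
and delivers efficiency, individual rationality, and budget feasibility. The *surplus-level cover* reveals positive surplus exactly and also delivers budget balancedness. Both are minimal, in that enlarging any support destroys implementability.

Minimality compares a cover only with its own coarsenings. It leaves open whether supports of a different shape could do much better. We answer this question by counting the labels needed for the profiles whose surplus lies between $1$ and $H$. The logarithm of this count is the length of the announcement, and any two covers can be compared by it.

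### 1.1 Main results

Let $N_F(H)$ and $N_B(H)$ be the least numbers of labels under budget feasibility and budget balancedness, respectively. The interval cover gives $N_F(H)\le\lceil\log_\beta H\rceil$. The surplus-level cover gives no finite bound on $N_B(H)$.

Theorem 1 concerns covers in which every label is valid at zero surplus, as in both of Nakamura's covers. In this class, $k$ labels suffice under budget feasibility if and only if $H\le\beta^k$. When $H=\beta^k$, the interval cover and its utilities are essentially the only solution. The case $k=1$ yields Nakamura's minimality theorem for the interval cover.

Theorem 2 allows all covers and shows that
$$\max\Big\{\frac{n-1}{2}\ln H,\ \big(1-100\,m^{-1/12}\big)\log_\beta H\Big\}\le N_F(H)\le\lceil\log_\beta H\rceil .$$

Theorem 3 shows that exact surplus is unnecessary for budget balancedness. Uniformly in $m\ge1$ and $H\ge2$,
$$\frac{m(n-1)}2\ln H\le N_B(H)\le\big(1+O(n^{-1/6})\big)\frac{mn}{2}\ln H .$$

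Thus balancing the budget multiplies the number of labels by a factor of order $m$. With a single project and many individuals, it has asymptotically no cost. In that case a budget-balanced cover uses only about half as many labels as the interval cover. Our argument also shows that efficiency and budget balancedness alone require exactly $m+1$ labels on the unrestricted domain.

### 1.2 Related literature

The framework and both benchmark covers are due to Nakamura (2026), and the underlying impossibilities go back to Green and Laffont (1979). Vaccari (2026) also measures information by the number of public announcements, and uses a sum of types modulo an integer. That paper studies finite type sets and ex post equilibrium, and its tally detects unilateral misreports. We apply a modular sum to rounded valuations, with a continuum of types and dominant strategies. Segal (2007) relates minimally informative messages to communication costs when individuals are sincere.

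Our mechanisms are Groves (1973) mechanisms that reproduce posted prices, whose incentive properties are studied by Hagerty and Rogerson (1987). Rounding on shifted grids recalls the consensus technique of Goldberg and Hartline (2003). On disconnected domains, efficient mechanisms need not be Groves mechanisms (see Prasad, Balcan and Sandholm, 2025), so our lower bounds do not assume that form. They use the alternating-sum argument of Walker (1980) and tools from Ramsey theory. Our use of Gallai's theorem follows Chandra, Furst and Lipton (1983).

Section 2 sets out the model. Sections 3 and 4 treat the two budget requirements, and Section 5 concludes. The appendices contain the remaining proofs.

## 2 The model

### 2.1 Preliminaries

The individuals are $I=\{1,\dots,n\}$ with $n\ge2$. The alternatives are $A=\{\phi,a_1,\dots,a_m\}$ with $m\ge1$, and $\phi$ is the status quo. Let $V$ be the set of functions $v_i:A\to\mathbb R$ with $v_i(\phi)=0$. An outcome $(a,p)\in A\times\mathbb R^n$ gives individual $i$ utility $v_i(a)+p_i$. For $v\in V^n$ and $H>1$, write
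$$W_v(b)=\sum_iv_i(b),\qquad S(v)=\max_{b\in A}W_v(b),$$
$$V_0=\{v:S(v)=0\},\qquad Z_H=\{v:1\le S(v)\le H\}.$$
The lower endpoint $1$ is only a choice of monetary unit.

At $v$, an outcome $(a,p)$ is *efficient* if $W_v(a)=S(v)$, and *individually rational* if all utilities are nonnegative. It is *budget feasible* if $\sum_ip_i\le0$, and *budget balanced* if $\sum_ip_i=0$. A *mechanism* consists of arbitrary strategy sets and a map from strategy profiles to outcomes. We write $t_+=\max\{t,0\}$.

### 2.2 Domain covers and the number of labels

A *domain cover* is a family of supports $E^c\subseteq V^n$, indexed by labels $c$, whose union is $V^n$. Label $c$ is *valid* at $v$ if $v\in E^c$. A family of mechanisms, one per label, *implements* a social choice correspondence under the cover if two conditions hold at every profile. Each valid label must yield a dominant-strategy equilibrium. The dominant-strategy outcomes, collected over all valid labels, must be exactly the prescribed outcomes.

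**Definition 1.** A set $E\subseteq V^n$ is *F-admissible* if some mechanism has a dominant-strategy equilibrium at each $v\in E$, and all its dominant-strategy outcomes there are efficient, individually rational, and budget feasible. We say that this mechanism *serves* $E$. The set is *B-admissible* if the same holds with budget balancedness.

**Observation 1.** *A cover permits implementation of some efficient, individually rational, and budget feasible (budget balanced) rule if and only if every support is F-admissible (B-admissible).*

*Proof.* Necessity is immediate. For sufficiency, let the rule prescribe all dominant-strategy outcomes under valid labels. ∎

**Definition 2.** $N_F(H)$ is the least number of F-admissible sets whose union contains $Z_H$. The number $N_B(H)$ is defined likewise with B-admissible sets.

Singletons are B-admissible, so any such family extends to a cover of $V^n$. Clearly $N_F(H)\le N_B(H)$.

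The interval cover has supports
$$D^r=V_0\cup\{v:r/\beta\le S(v)\le r\},\qquad r>0.$$
Each is F-admissible (Nakamura, 2026, Theorem 1). Since $D^\beta,\dots,D^{\beta^k}$ cover $Z_{\beta^k}$,
$$N_F(H)\le\lceil\log_\beta H\rceil.\tag{1}$$
Note that $(n-1)\ln H\le\log_\beta H\le n\ln H$.

## 3 Efficiency, individual rationality, and budget feasibility

### 3.1 Labels that are valid at zero surplus

We begin with supports that contain $V_0$. As Appendix B shows, a mechanism serving such a support remains individually rational even when its label is invalid.

**Theorem 1.** *Suppose that F-admissible sets $E^1,\dots,E^k$ each contain $V_0$ and together cover $Z_H$.*

*(i) Then $H\le\beta^k$. Hence the least number of such sets is exactly $\lceil\log_\beta H\rceil$.*

*(ii) If $H=\beta^k$, then after renumbering, for every $c$,*
$$\{v:\beta^{c-1}<S(v)<\beta^c\}\subseteq E^c\subseteq D^{\beta^c}.$$
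*Moreover, every dominant-strategy outcome of a mechanism serving $E^c$ gives each individual utility $(S(v)-\beta^{c-1})_+$.*

Take $k=1$ and change the monetary unit. Statement (ii) then says that no F-admissible set properly contains $D^r$, which is Nakamura's Theorem 1(ii). It also gives the utility formula underlying the characterization in Nakamura's Theorem 1(i).

### 3.2 Arbitrary covers

**Theorem 2.** *For all $n\ge2$, $m\ge1$, and $H>1$:*

*(i) $N_F(H)\ge\frac{n-1}2\ln H$;*

*(ii) $N_F(H)\ge(1-100\,m^{-1/12})\log_\beta H$.*

*In particular, for given $n$ and $H$, we have $N_F(H)=\lceil\log_\beta H\rceil$ for all sufficiently large $m$.*

The last assertion follows from (ii) and (1), because $\log_\beta H>\lceil\log_\beta H\rceil-1$. We have not optimized the constants in (ii). Corollary 1 below shows that the factor $\frac12$ in (i) is best possible.

### 3.3 Intuition behind the proofs

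Suppose an individual can lower the surplus by $t$ while the label stays valid and the decision stays the same. She must then receive a rent of at least $t$, and these rents cannot add up to more than the surplus.

When the supports contain $V_0$, a mechanism that leaves the status quo continues to do so as valuations rise. The rent constraint forces one more mechanism to leave the status quo each time the surplus grows by more than a factor $\beta$. This gives Theorem 1.

For arbitrary supports we use the rent constraint on average. A typical profile lies halfway up the range over which its label is valid, which accounts for the factor $\frac12$. With many alternatives, we can make one profile test a label at many surplus levels at once. This recovers the lost factor.

## 4 Efficiency, individual rationality, and budget balancedness

### 4.1 An implementing family of mechanisms

For $x\in\mathbb R^n$, write $\sigma(x)=\sum_ix_i$.

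**Definition 3.** A *price code* on $Y\subseteq\mathbb R^n$ assigns to each $x\in Y$ a symbol $\chi(x)$ and prices $\pi(x)\in\mathbb R^n$ such that:

- $\sum_i\pi_i(x)=0$ and $\pi_i(x)\le x_i$ for all $i$;
- for each $i$, the price $\pi_i(x)$ is determined by $\chi(x)$ and $x_{-i}$.

Codes can be rescaled and restricted to subsets. Codes on disjoint sets can be combined by using disjoint sets of symbols.

**Proposition 1.** *If $Y=\{x:1\le\sigma(x)\le H\}$ has a price code with $k$ symbols, then $N_B(H)\le mk$.*

*Proof.* Write $\pi_i(c,x_{-i})$ for the price determined by symbol $c$ and $x_{-i}$, and set it to zero where it is undefined. Let $v(a)=(v_i(a))_{i\in I}$.

The labels are the pairs $(a,c)$ with $a\ne\phi$. The support of $(a,c)$ consists of the profiles in $Z_H$ at which $a$ is efficient and $\chi(v(a))=c$. These supports cover $Z_H$. The mechanism for $(a,c)$ collects reports in $V$, selects an efficient alternative $a^*(v)$, and pays
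$$p_i(v)=\sum_{j\ne i}v_j(a^*(v))-\sum_{j\ne i}v_j(a)-\pi_i(c,v_{-i}(a)).$$
This is a Groves mechanism, so truth is dominant.

No other report is dominant. Indeed, suppose $v_i'(b)\ne v_i(b)$. Let the others' total value be $-(v_i(b)+v'_i(b))/2$ for $b$, and very negative for all remaining alternatives except $\phi$. Reporting $v_i'$ then causes an inefficient decision and a strict loss to $i$.

On the support, $S(v)=W_v(a)$, so $i$'s utility is $v_i(a)-\pi_i(v(a))\ge0$. These utilities sum to $S(v)$, so the budget is balanced. ∎

Since truth is the only dominant strategy, the reports also reveal whether the announced label was valid.

Here is a simple code. On $\{x:n-1\le\sigma(x)\le2(n-1)\}$, put
$$K(x)=\sum_i\lfloor x_i\rfloor,\qquad \chi(x)=K(x)\bmod n,\qquad \pi_i(x)=\lfloor x_i\rfloor-\frac{K(x)}n .$$
The prices sum to zero. The integer $K(x)$ exceeds $\sigma(x)-n\ge-1$, so it is nonnegative and $\pi_i(x)\le x_i$. Given $x_{-i}$, only $n$ consecutive values of $K(x)$ are possible. The symbol therefore determines $K(x)$, then $\lfloor x_i\rfloor$, and then $\pi_i(x)$. Combining $\lceil\log_2H\rceil$ rescaled copies gives
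$$N_B(H)\le mn\lceil\log_2H\rceil.\tag{2}$$

### 4.2 The optimal number of labels

**Theorem 3.** *Let $n\ge2$, $m\ge1$, and $H>1$.*

*(i) We have*
$$\frac{m(n-1)}2\ln H\le N_B(H)\le mn\lceil\log_2H\rceil .$$

*(ii) There is an absolute constant $C$ such that, whenever $H\ge2$,*
$$N_B(H)\le(1+Cn^{-1/6})\frac{mn}2\ln H .$$

The lower bound comes from profiles at which all $m$ alternatives other than $\phi$ are nearly tied. A Ramsey argument finds such profiles on which the labels follow a regular pattern. There, exact balance prevents one label from serving two different winners. The rent constraint must then be met $m$ times over.

For the upper bound in (ii), we choose among several shifted grids. Rounding then loses about half a unit per individual instead of a whole unit.

The following consequences are immediate from (1), Theorems 2 and 3, and $N_F\le N_B$.

**Corollary 1.** *The following statements hold uniformly in $H\ge2$.*

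*(i) $N_F(H)=\Theta(n\log H)$ and $N_B(H)=\Theta(mn\log H)$, with absolute constants.*

*(ii) If $m=1$ and $n\to\infty$, then $N_F(H)\sim N_B(H)\sim\frac n2\ln H$. This is half the number used by the interval cover.*

*(iii) If $m,n\to\infty$, then $N_F(H)\sim n\ln H$ and $N_B(H)\sim\frac m2N_F(H)$.*

Letting $H\to\infty$ shows that no finite cover of $V^n$ resolves either impossibility. A countable cover resolves both: take $V_0$ together with rescaled copies of the family behind (2).

Without individual rationality, the argument for the factor $m$ gives an exact answer.

**Proposition 2.** *The least number of labels in a cover of $V^n$ that permits implementation of an efficient and budget balanced rule is $|A|$.*

For this problem, then, no scheme uses fewer labels than naming an efficient alternative.

## 5 Conclusion

The two minimal covers of Nakamura (2026) fare differently when compared with all other covers. The interval cover is always within a constant factor of the optimum, and it is exactly optimal in the cases described in Theorems 1 and 2. The surplus-level cover uses a continuum of labels where finitely many suffice. The unavoidable extra cost of budget balancedness is proportional to the number of alternatives.

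The count measures what must be announced, and not how hard a valid label is to find. Our price codes use rounded individual valuations, and they need not preserve individual rationality under an invalid label.

We have not determined the best leading constant for $N_B$ at fixed $n$, or for $N_F$ at fixed $m$ outside the case in Corollary 1(ii).

# Appendix: Omitted proofs

## A Proof preliminaries

### A.1 Direct mechanisms

Suppose a mechanism serves $E$. For each individual, select a dominant strategy for every valuation she has at some profile in $E$. This defines a strategy-proof direct mechanism $(a,p)$ on the product of the projections of $E$, and it satisfies the axioms on $E$ (compare Nakamura, 2026, Lemma 1). Write $u_i(v)=v_i(a(v))+p_i(v)$. A superscript indicates the label when needed.

Call two profiles *$i$-neighbors* if they agree outside $i$. For $i$-neighbors $v,v'$ in the domain, strategy-proofness gives
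$$u_i(v)\ge v_i(a(v'))+p_i(v'),\qquad a(v)=a(v')\ \Rightarrow\ p_i(v)=p_i(v').\tag{A.1}$$
If both lie in $E$, the axioms further give
$$u_i(v)\ge\big(W_v(a(v'))-S(v')\big)_+,\qquad \sum_lu_l(v)\le S(v).\tag{A.2}$$

We identify $x\in\mathbb R^n$ with the profile in which $i$ values every alternative other than $\phi$ at $x_i$. The unit vectors are $e_1,\dots,e_n$.

### A.2 An averaging lemma

Call a finite set $T\subseteq\mathbb R^n$ *thin* if $\sum_it_i\le\sigma(x)$ whenever $x\in T$, $t_i\ge0$, and $x-t_ie_i\in T$ for all $i$.

**Lemma 1.** *Suppose that every finite $\Gamma\subseteq\{x:1\le\sigma(x)<H\}$ has $k$ thin subsets that cover each of its points at least $r$ times. Then $k\ge r\frac{n-1}2\ln H$.*

*Proof.* Let $L$ and $1/\eta$ be positive integers, and take
$$\Gamma=\{x\in\eta\mathbb Z^n:1\le\sigma(x)<H,\ |x_i|\le L\text{ for }i<n\}.$$
Give $x$ weight $\eta/\sigma(x)$. The total weight of $\Gamma$ is at least $(2L/\eta+1)^{n-1}\ln H$.

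Let $T\subseteq\Gamma$ be thin. For $x\in T$, let $h_i(x)$ be the least value of $\sigma$ on $T\cap(x+\mathbb Re_i)$. Thinness gives $\sum_i(1-h_i(x)/\sigma(x))\le1$. Hence
$$\frac{\eta}{\sigma(x)}\le\sum_i\frac{\eta}{\sigma(x)}\Big(\frac{h_i(x)}{\sigma(x)}-1+\frac2n\Big)_+ .$$

On a line in direction $e_i$, the function $h_i$ is a constant $h\ge1$, and the $i$th summand is nonincreasing in $\sigma$. Its sum over the points of $T$ on that line is therefore at most
$$\eta+\int_h^\infty\Big(\frac hs-1+\frac2n\Big)_+\frac{ds}s
=\eta+\int_0^{2/n}\frac{2/n-\theta}{1-\theta}\,d\theta\le\eta+\frac2{n(n-1)}.$$
The last step is Jensen's inequality, since the integrand is concave.

Each such line meeting $\Gamma$ contains one point of $\eta\mathbb Z^n$ with $\sigma=0$, and the first $n-1$ coordinates of that point lie in $[-L-H,L+H]$. So there are at most $(2(L+H)/\eta+1)^{n-1}$ lines in each direction. Summing over the $k$ sets gives
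$$r(2L/\eta+1)^{n-1}\ln H\le k\,(2(L+H)/\eta+1)^{n-1}\Big(n\eta+\frac2{n-1}\Big).$$
Let $L\to\infty$ and then $\eta\to0$. ∎

### A.3 Results from Ramsey theory

We use Gallai's theorem (see Graham, Rothschild and Spencer, 1990). It states that for every finite coloring of $\mathbb Z^d$ and every finite $F\subseteq\mathbb Z^d$, some set $y+tF$ is monochromatic, where $y\in\mathbb Z^d$ and $t$ is a positive integer.

Let $\Omega=I\cup\{*\}$. A word over $\Omega$ is *starred* if it contains $*$. A *$d$-template* is a word $w$ over $I\cup\{\xi_1,\dots,\xi_d\}$ in which every variable $\xi_j$ occurs. For $\omega\in\Omega^d$, the *instance* $w[\omega]$ replaces each $\xi_j$ by the $j$th letter of $\omega$. It is starred exactly when $\omega$ is.

The one-parameter case of the theorem of Graham and Rothschild (1971) is as follows. Given $n,d,r$, there is $N$ such that every $r$-coloring of $\Omega^N$ is constant on the starred instances of some $d$-template of length $N$. The same statement for unstarred instances is the zero-parameter case of their theorem.

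**Lemma 2.** *Given $n,d,r,M$, there are $N_1,\dots,N_M$ with the following property. For every $r$-coloring of $\prod_j\Omega^{N_j}$, there are $d$-templates $w_1,\dots,w_M$ such that the color of $(w_1[\omega_1],\dots,w_M[\omega_M])$ depends only on which $\omega_j$ are starred.*

*Proof.* For $M=1$, apply the two statements above in succession and compose the templates.

For the induction step, choose $N_1,\dots,N_{M-1}$ for $r^2$ colors. Color each word in the last coordinate by the coloring it induces on the other coordinates, and choose $N_M$ and $w_M$ by the case $M=1$. Two induced colorings remain, one for starred and one for unstarred instances. Apply the induction hypothesis to their product. ∎

## B Proof of Theorem 1

Each projection of $V_0$ is $V$, so each direct mechanism is defined on $V^n$. Given $v_{-i}$, individual $i$ can report values so low that $\phi$ is uniquely efficient. That profile lies in $V_0$, and the axioms force the outcome $(\phi,0)$. By (A.1), $i$ can always secure zero, and she gets zero whenever $\phi$ is chosen.

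Call label $c$ *active* at $v$ if $a^c(v)\ne\phi$. Let $g_i^c(v)$ be the highest utility that $i$ can obtain at $v$ from a report leading to an alternative other than $\phi$. Set it to $-\infty$ if there is no such report. Define
$$S^*(v)=\max_{b\ne\phi}W_v(b),\qquad \tau_i^c(v)=S^*(v)-g_i^c(v).$$
Then $u_i^c=(S^*-\tau_i^c)_+$, and for every $i$,
$$\tau_i^c(v)<S^*(v)\ \Rightarrow\ c\text{ is active at }v\ \Rightarrow\ \tau_i^c(v)\le S^*(v).\tag{B.1}$$
Replacing $v$ by $v+te_i$ adds $t$ to $S^*$ and leaves $\tau_i^c$ unchanged. Let $\tau_i^{(1)}(v)\le\dots\le\tau_i^{(k)}(v)$ list the numbers $\tau_i^c(v)$ in order.

**Step 1.** We show by induction on $j\ge1$ that, if $\beta^{j-1}<H$, then $j\le k$ and $\tau_i^{(j)}\le\beta^{j-1}$ everywhere, for every $i$.

Take $v$ with $\beta^{j-1}<S(v)\le H$, and a label $c$ valid at $v$. By efficiency, $c$ is active. Some individual $l$ has $u_l^c(v)\le S(v)/n$, so
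$$\tau_l^c(v)\ge S(v)/\beta>\beta^{j-2}.$$
By induction, $j-1$ labels $c'$ have $\tau_l^{c'}(v)\le\beta^{j-2}$; this is vacuous if $j=1$. They differ from $c$ and are active by (B.1).

Thus at least $j$ labels are active, and $\tau_i^{(j)}(v)\le S(v)$ for every $i$. Moving an arbitrary profile along $e_i$ so that $S\downarrow\beta^{j-1}$ completes the induction. If $H>\beta^k$, the case $j=k+1$ is a contradiction. This proves (i).

**Step 2.** Let $H=\beta^k$ and $B_j=\{v:\beta^{j-1}<S(v)<\beta^j\}$. We show by downward induction on $j\le k$ that $\tau_i^{(j)}=\beta^{j-1}$ everywhere, for every $i$.

Let $c$ be valid at $v\in B_j$. For every $l$, we have $\tau_l^c(v)<\beta^j$ by (B.1). If $j<k$, then $\tau_l^{(j+1)}(v)=\beta^j$ by induction. So in all cases $\tau_l^c(v)\le\tau_l^{(j)}(v)\le\beta^{j-1}$. Budget feasibility gives $\sum_l(S(v)-\tau_l^c(v))\le S(v)$, and hence
$$\tau_i^{(j)}(v)\ge\tau_i^c(v)\ge(n-1)\big(S(v)-\beta^{j-1}\big).$$
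Move along $e_i$ so that $S\uparrow\beta^j$. The right side tends to $\beta^{j-1}$, as required.

**Step 3.** By Step 2, each $\tau_i^c$ takes values in a finite set of real numbers. For fixed $v_{-i}$, (A.1) shows that $g_i^c$ is a maximum of finitely many functions of the form $v_i(b)+\text{constant}$. Thus $\tau_i^c$ is continuous in $v_i$, and therefore independent of $v_i$.

On $B_j$, the set of active labels equals $\{c:\tau_i^c\le\beta^{j-1}\}$ for every $i$. It is therefore unchanged by any unilateral move within $B_j$. As $B_j$ is open, this set of labels is locally constant. Moreover, $B_j$ is connected, being the image of $V^n\times(\beta^{j-1},\beta^j)$ under $(v,s)\mapsto v+(s-S^*(v))e_1$. So the set of active labels is constant on $B_j$.

Every $v_{-i}$ occurs in every $B_j$, so each $\tau_i^c$ is a constant that does not depend on $i$. Renumber so that $\tau_i^c=\beta^{c-1}$. Then $u_i^c=(S-\beta^{c-1})_+$.

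For $v\in E^c\setminus V_0$, activity gives $S(v)\ge\beta^{c-1}$, and budget feasibility gives $S(v)\le\beta^c$. Thus $E^c\subseteq D^{\beta^c}$. No other support meets $B_c$, so $B_c\subseteq E^c$.

The numbering is therefore determined by the supports. The serving mechanisms and the selected dominant strategies were arbitrary, so the utility formula holds for every dominant-strategy outcome. ∎

## C Proof of Theorem 2

Fix F-admissible sets $E^1,\dots,E^k$ covering $Z_H$, together with their direct mechanisms.

### C.1 Statement (i)

For each finite $\Gamma\subseteq\{x:1\le\sigma(x)<H\}$, the sets $\Gamma\cap E^c$ cover $\Gamma$. They are thin by (A.2). Apply Lemma 1 with $r=1$. ∎

### C.2 Statement (ii)

Let $Q=\lfloor m^{1/12}\rfloor$. We may assume $Q\ge100$, since otherwise the bound is negative. Put
$$\zeta=\beta^{-1/Q},\qquad s_j=\beta^{j/Q},\qquad J=\{0,1,\dots,\lfloor Q\log_\beta H\rfloor\}.$$

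Let $f_i^c(b;v_{-i})$ be the least $j\in J$ for which some $v'=(v_i',v_{-i})\in E^c$ has $S(v')=s_j$ and $a^c(v')=b$. Set it to $\infty$ if there is no such $j$. For a set $G$, let $f_i^c(G;v_{-i})$ be the minimum over $b\in G$.

A *block* is a pair $(G,b)$ with $b\in G\subseteq A\setminus\{\phi\}$ and $|G|=Q^7$. It is *at level* $j\in J$ in $v$ if $W_v(b)=s_j$ and $W_v=\zeta s_j$ on $G\setminus\{b\}$. Given a label $c$, the *depth* of $i$ is $d_i=j-f_i^c(G;v_{-i})$. Say that $c$ *handles* the block if
$$f_i^c(b;v_{-i})\le j\ \text{ for all }i,\qquad\text{and}\qquad\sum_i(\zeta-\zeta^{d_i})_+\le1.\tag{C.1}$$

If $W_v\le0$ outside $G$, then every label valid at $v$ handles the block. Indeed, $b$ is uniquely efficient, and (A.2) gives $u_i^c(v)\ge s_j(\zeta-\zeta^{d_i})_+$ and $\sum_iu_i^c(v)\le s_j$.

**Step 1: Handling all blocks at once.** We claim that every finite $X\subseteq V^n$ has a translate $X+y$, with $W_y=0$, such that in each $v\in X+y$ every block at a level in $J$ is handled by some label.

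Choose $L\ge1$ with $L\ge S(x)$ for all $x\in X$. Let $z_G\in V$ equal $0$ on $G\cup\{\phi\}$ and $-L$ elsewhere. Let $z_G^{(i)}$ be the profile with $z_G$ in position $i$ and zero elsewhere.

The profiles $y$ with entries in $L\mathbb Z$ and $W_y=0$ form a group isomorphic to $\mathbb Z^{m(n-1)}$. Color $y$ by the finite table
$$\big(f_i^c(b;(x+y)_{-i})\big)_{i,\,c,\,b,\,x\in X}.$$
By Gallai's theorem, there are $y$ and an integer $t\ge1$ such that $y+t(z_G^{(1)}-z_G^{(i)})$ has the color of $y$ for all $G$ and $i$.

Let $(G,b)$ be at level $j$ in $v=x+y$, and put $v'=v+tz_G^{(1)}$. The block is still at level $j$ in $v'$, and $W_{v'}\le0$ outside $G$. Hence $v'\in Z_H$, and some label handles the block there. For each $i$,
$$v'_{-i}=\big(x+y+t(z_G^{(1)}-z_G^{(i)})\big)_{-i}.$$
So all the numbers $f_i^c$ agree at $v$ and $v'$, and the same label handles the block in $v$.

**Step 2: Random profiles.** Let $q=Q^5$. Consider the integers $w$ for which the *window* $J_w=J\cap[w,w+q)$ is nonempty. Each level lies in exactly $q$ windows.

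For a given window, draw disjoint blocks $(G_j,b_j)_{j\in J_w}$ uniformly at random. This is possible because $qQ^7\le m$. Let $W\in V$ put block $j$ at level $j$ and vanish elsewhere.

The finitely many possible vectors $W$, over all windows, generate a subgroup of $V$ isomorphic to some $\mathbb Z^d$. Draw $x_1,\dots,x_{n-1}$ uniformly from a large cube in this group, independently of each other and of the blocks. Set $x_n=W-\sum_{i<n}x_i$. Apply Step 1 to the set of all possible profiles $x$, and let $v=x+y$. Write $P_w$ for the resulting probability.

A fixed translation changes the uniform law on the cube by $o(1)$ in total variation as the cube grows. Hence, up to $o(1)$ in total variation, each $v_{-i}$ is independent of the blocks and has a law that does not depend on $w$. The sums below have a number of terms independent of the cube, so we omit these vanishing errors.

Every block drawn is handled by some label. It therefore suffices to prove that, for each label $c$,
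$$\sum_w\sum_{j\in J_w}P_w(c\text{ handles block }j)\le q(Q+20).\tag{C.2}$$
Summing over $c$ then gives $|J|\le k(Q+20)$, and so
$$k\ge\frac{Q}{Q+20}\log_\beta H\ge(1-20m^{-1/12})\log_\beta H.$$
From now on we fix $c$ and suppress $v_{-i}$.

**Step 3: Depths in a handled block.** Call $i$ *deep* if $d_i\ge Q^4$. We derive two facts from (C.1).

(a) At least $n/(Q+1)$ individuals have $d_i<Q+8$.

(b) If more than $n/Q^2$ individuals are deep, then at least $n/2$ have $0\le d_i\le3$.

Put $\kappa=1-\zeta$. Since $\zeta^Q=1-1/n\ge\frac12$, we have $\kappa\ge1/(nQ)$ and $\zeta^8>0.9$. If $d\ge Q+8$, then
$$\zeta-\zeta^d\ge\frac1n-\kappa+\zeta^Q(1-\zeta^8)\ge\frac1n+\kappa\ge\frac{Q+1}{nQ}.$$
This proves (a).

A deep individual contributes at least
$$0.9\big(1-e^{-(Q^4-1)/(nQ)}\big)\ge\tfrac12\min\{1,Q^3/n\}$$
to the sum in (C.1). So at most $2\max\{1,n/Q^3\}$ individuals are deep. Under the hypothesis of (b), this forces $n<2Q^2$. Then $\kappa>1/(2Q^3)$ and $\zeta^{Q^4}\le e^{-Q/2}<\kappa$.

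One deep individual thus contributes at least $1-2\kappa$. Since $\zeta-\zeta^4>2\kappa$, the other $n-1$ individuals have depth at most $3$. All depths are nonnegative by (C.1). This proves (b).

**Step 4: Exceptional levels.** Let $\bar f_i$ be the least $j$ such that at least $m/Q^6$ alternatives $b\ne\phi$ have $f_i^c(b)\le j$, with $\bar f_i=\infty$ if there is none. It depends only on $v_{-i}$. Call $i$ *irregular* at level $j$ if $0\le d_i<Q^4$ and
$$\bar f_i<f_i^c(G_j)\qquad\text{or}\qquad f_i^c(b_j)<\bar f_i.$$

Given $v_{-i}$, a uniformly drawn block satisfies the first inequality with probability at most $(1-Q^{-6})^{Q^7}\le e^{-Q}$. It satisfies the second with probability at most $Q^{-6}$. Given the block and $v_{-i}$, each finite depth arises at no more than one level. Therefore, for each $i$,
$$\sum_w\sum_{j\in J_w}P_w(i\text{ is irregular at }j)\le qQ^4(e^{-Q}+Q^{-6})\le\frac{2q}{Q^2},$$
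$$\sum_w\sum_{j\in J_w}P_w(0\le d_i\le3\text{ at }j)\le4q.$$

Call a level *good* if $c$ handles its block, at most $n/Q^2$ individuals are deep, and at most $n/Q^2$ are irregular. By Markov's inequality and (b), handled levels that are not good contribute at most $2q+8q=10q$ to (C.2).

**Step 5: Good levels.** At a good level $j$, all but at most $2n/Q^2$ individuals satisfy
$$j-Q^4<j-d_i\le\bar f_i\le j.\tag{C.3}$$

Suppose that $j<j'$ are both good in one draw. Since $n/(Q+1)>4n/Q^2$, fact (a) gives an individual who satisfies (C.3) at both levels and has depth below $Q+8$ at $j'$. For her, $j'-Q-8<\bar f_i\le j$. So a draw has at most $Q+8$ good levels.

If window $w$ has a good level, then at least $(1-2Q^{-2})n$ individuals have $w-Q^4<\bar f_i<w+q$. A given value of $\bar f_i$ satisfies these inequalities for at most $q+Q^4$ windows. By Markov's inequality, the good levels contribute at most
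$$(Q+8)\frac{q+Q^4}{1-2Q^{-2}}\le q(Q+10).$$
Together with Step 4, this proves (C.2). ∎

## D Proof of Theorem 3 and Proposition 2

### D.1 Statement (i) of Theorem 3

The upper bound is (2). For the lower bound, let $k$ B-admissible sets cover $Z_H$. Fix their direct mechanisms, and assign one valid label to each profile in $Z_H$.

Fix a finite $\Gamma\subseteq\{x:1\le\sigma(x)<H\}$. By Lemma 1, it suffices to find $k$ thin subsets that cover $\Gamma$ at least $m$ times.

**Step 1: Nearly tied profiles.** Take $N_1,\dots,N_m$ from Lemma 2 with $d=n+1$ and $k^{|\Gamma|}$ colors. Let $\varepsilon>0$ be small. Choose positive numbers with $N_j\varepsilon_j<\varepsilon_{j+1}$ for $j\le m$, where $\varepsilon_{m+1}=\varepsilon$.

For $x\in\Gamma$ and words $z_j\in\Omega^{N_j}$, define a profile by
$$v_i(a_j)=x_i+\varepsilon_j\Big(\frac{N_j}n-\#_i(z_j)\Big),$$
where $\#_i$ counts occurrences of the letter $i$. Then
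$$W_v(a_j)=\sigma(x)+\varepsilon_j\#_*(z_j)\in[\sigma(x),\sigma(x)+\varepsilon).$$
For small $\varepsilon$, all these profiles lie in $Z_H$. Color $(z_1,\dots,z_m)$ by the list of assigned labels, one for each $x\in\Gamma$. Lemma 2 supplies templates $w_1,\dots,w_m$. Write $v(x,\omega)$ for the profile with $z_j=w_j[\omega_j]$, where $\omega_j\in\Omega^{n+1}$.

Say that $\omega$ has *rank* $j\in\{1,\dots,m\}$ if exactly $\omega_1,\dots,\omega_j$ are starred. In that case $a_j$ is uniquely efficient at $v(x,\omega)$, and the assigned label depends only on $x$ and $j$. Call it $c(x,j)$. Note that changing letters $i$ to $*$, or $*$ to $i$, affects only individual $i$'s valuation.

Let $o=(1,2,\dots,n,n)$. For $T\subseteq I$, let $o^T$ be obtained from $o$ by replacing every letter in $T$ by $*$. Thus $o^I$ consists entirely of stars.

**Step 2: The labels $c(x,1),\dots,c(x,m)$ are distinct.** Suppose $c(x,j)=c(x,l)$ with $j<l$, and work with that label's mechanism. Define $v^T=v(x,\omega)$ by
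$$\omega_t=\begin{cases}o^I&t\le j,\\ o^T&j<t\le l,\\ o&t>l.\end{cases}$$
Then $v^\emptyset$ has rank $j$, and every other $v^T$ has rank $l$.

If $T\ne\emptyset$ and $i\notin T$, then $v^T$ and $v^{T\cup\{i\}}$ are $i$-neighbors with the same decision. By (A.1), they give $i$ the same transfer. Cancelling these pairs and using budget balancedness, we obtain
$$0=\sum_{T\ne\emptyset}(-1)^{|T|-1}\sum_ip_i(v^T)=\sum_ip_i(v^{\{i\}}).\tag{D.1}$$

Put $\gamma=W_{v^\emptyset}(a_j)-W_{v^\emptyset}(a_l)>0$. This equals $\varepsilon_j$ times the number of positions of $w_j$ occupied by variables.

For each $i$, modify $v^\emptyset$ by changing $n$ of the $n+1$ stars in $\omega_j$ to $i$. Keep the star whose variable occurs least often in $w_j$. This lowers $i$'s value for $a_j$ by at least $\frac n{n+1}\gamma$ and changes nothing else. The rank remains $j$, so the label, the decision, and $i$'s transfer are those of $v^\emptyset$.

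The modified profile is an $i$-neighbor of $v^{\{i\}}$. Hence (A.1) gives
$$v_i^\emptyset(a_j)-\frac n{n+1}\gamma+p_i(v^\emptyset)\ge v_i^\emptyset(a_l)+p_i(v^{\{i\}}).$$
Sum over $i$, using (D.1) and budget balancedness at $v^\emptyset$. The result is $\gamma\ge\frac{n^2}{n+1}\gamma$, which is false for $n\ge2$.

**Step 3: Thinness.** Let $T^c=\{x\in\Gamma:c(x,j)=c\text{ for some }j\}$. By Step 2, every point of $\Gamma$ lies in $m$ of these sets.

Suppose $c(x,j)=c$ and $x-t_ie_i\in T^c$, with $t_i\ge0$ for each $i$. Let $\omega$ consist of $j$ copies of $o^I$ followed by copies of $o$, and put $v=v(x,\omega)$. By changes between $i$ and $*$ alone, $\omega$ can be given any rank.

So $v$ has an $i$-neighbor $v'$ with label $c$ and $S(v')<\sigma(x)-t_i+\varepsilon$. Since $W_v(b)\ge\sigma(x)$ for every $b\ne\phi$, (A.2) gives $u_i^c(v)\ge t_i-\varepsilon$. Consequently,
$$\sum_it_i\le\sigma(x)+(n+1)\varepsilon.$$
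The difference $\sum_it_i-\sigma(x)$ lies in a finite set determined by $\Gamma$. If $\varepsilon$ was chosen small enough, the difference is therefore nonpositive. Thus $T^c$ is thin. ∎

### D.2 Statement (ii) of Theorem 3

Let $q=\lceil n^{1/6}\rceil\ge2$ and $\rho=\frac{n(q+1)}{2(q-1)}$. We construct a price code on
$$Y=\{x:\rho\le\sigma(x)\le(1+1/q)\rho\}.$$

**Step 1: Prices.** For $l=0,\dots,q-1$, put
$$K_l=\sum_i\Big\lfloor x_i+\frac lq\Big\rfloor,\qquad R_l=K_l-\frac{nl}q,\qquad \psi_l=R_l+\frac{l\,\sigma(x)}{q^2}.$$
The *leader* at $x$ is the least index maximizing the score $\psi_l$. If $l$ is the leader, set
$$\pi_i(x)=\Big\lfloor x_i+\frac lq\Big\rfloor-\frac{K_l}n.$$
These prices sum to zero and satisfy $\pi_i(x)\le x_i-R_l/n$.

By Hermite's identity $\sum_l\lfloor z+l/q\rfloor=\lfloor qz\rfloor$, the average of $R_0,\dots,R_{q-1}$ is at least
$$\sigma(x)-\frac{n(q+1)}{2q}\ge\frac{\sigma(x)}q.$$
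Each score exceeds the corresponding $R_l$ by an amount in $[0,\sigma(x)/q]$. The leader therefore has $R_l\ge0$, and $\pi_i(x)\le x_i$.

**Step 2: Symbols.** Let $M=\lceil(1+1/q)\rho/q\rceil+2$, and let $l$ be the leader. There are two kinds of symbols.

- If $\psi_l$ exceeds every other score by at least $1$, the symbol is $\lfloor\psi_l\rfloor\bmod M$.
- Otherwise, choose $l'\ne l$ with $\psi_l-\psi_{l'}<1$. The symbol is $(l,\,l',\,K_l\bmod(2q^2+1))$.

Suppose $x$ and $x'=x+te_i$ lie in $Y$ and have the same symbol, where $t>0$. We show that they have the same leader $l$ and the same $K_l$. This implies $\pi_i(x)=\pi_i(x')$. Note that $t\le\rho/q$, and that each of $K_0,\dots,K_{q-1}$ rises by $\lfloor t\rfloor$ or $\lceil t\rceil$.

Consider a symbol of the first kind. Every score rises by an amount in $[0,(1+1/q)t+1]$. The integer part of the highest score thus rises by less than $M$, so it is unchanged. If $l$ leads at $x$, then
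$$\psi_l(x')\ge\psi_l(x)>\max_j\psi_j(x')-1.$$
The leader at $x'$ has a margin of at least $1$, so it is $l$. Its score has risen by less than $1$, so $K_l$ is unchanged.

Consider a symbol of the second kind. The symbol names the leader. The difference $\psi_l-\psi_{l'}$ lies in $[0,1)$ at both points, while $R_l-R_{l'}$ changes by at most $1$. Hence $t/q^2<2$. So $K_l$ rises by at most $2q^2$, and its residue shows that it is unchanged.

**Step 3: Counting.** Since $q^6=O(n)$, the number of symbols is at most
$$M+q(q-1)(2q^2+1)=\frac n{2q}\big(1+O(1/q)\big).$$
The set $\{x:1\le\sigma(x)\le H\}$ is covered by at most $(q+1)\ln H+1$ rescaled copies of $Y$. For $H\ge2$, the combined code has at most $(1+O(1/q))\frac n2\ln H$ symbols, with an absolute implied constant. Proposition 1 completes the proof. ∎

### D.3 Proposition 2

For each $a\in A$, take as support the profiles at which $a$ is efficient. Use the Groves mechanism with transfers
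$$p_i(v)=\sum_{j\ne i}\big(v_j(a^*(v))-v_j(a)\big).$$
As in Proposition 1, truth is the only dominant strategy. On the support, the transfers sum to $(n-1)(S(v)-W_v(a))=0$. So $|A|$ labels suffice.

Conversely, consider any finite cover permitting such implementation. Repeat Steps 1 and 2 of Appendix D.1 with $\Gamma=\{0\}$ and $m+1$ words, treating $\phi$ as $a_{m+1}$. Restore the normalization by subtracting $v_i(\phi)$ from each $v_i$. This changes neither preferences nor efficient alternatives, and neighbors remain neighbors.

All these profiles have valid labels, because the cover is of $V^n$. Those two steps use only efficiency, budget balancedness, and strategy-proofness. They therefore produce $m+1$ distinct labels. ∎
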